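# Heat Kernels of Large Order on Doubling Spaces and Their Besov and Triebel–Lizorkin Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,\rho,\mu)$ be a complete metric space with a doubling measure of exponent $d$. Besov and Triebel–Lizorkin spaces of all orders can be defined on $M$ once there is a nonnegative self-adjoint operator whose heat kernel has a sub-Gaussian upper bound, is Hölder continuous and conserves mass. We prove that such an operator exists, for the given metric and the given measure, if and only if $M$ is locally of bounded turning. The Hölder exponent can be any $\alpha<1$. On a quasiconvex space the order can be any $\beta>d+1+2\alpha$, and the number $d+1$ cannot be lowered in general. On subsets of $\mathbb R^N$ of bounded turning that preserve Markov's inequality, the kernel can be made of class $C^{k,\alpha}$ and can reproduce all polynomials of degree $k$. Consequently, the spaces defined by differences, and the spaces of any order defined by local polynomial approximation, are spaces associated with heat kernels.

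*2020 Mathematics Subject Classification.* Primary 46E36; Secondary 35K08, 42B35, 28A80.

*Key words and phrases.* Heat kernel, metric measure space, bounded turning, Besov space, Triebel–Lizorkin space, Whitney field.

## 1 Introduction

There are three established ways to define Besov and Triebel–Lizorkin spaces on a rough space. The first uses only the metric and the measure [HMY, MY, GKZ]. It is very general, but stops at smoothness one. The second applies to subsets of $\mathbb R^N$ and uses traces or local polynomial approximation [JW, IV]. The third uses the spectral resolution of an operator $L$. It was developed by Coulhon, Kerkyacharian and Petrushev [CKP, KP] under Gaussian bounds, and by Liu, Yang and Yuan [LYY] under sub-Gaussian bounds. It covers all indices and comes with frames and semigroup characterizations, but the existence of $L$ is a hypothesis.

Two questions arise. Which spaces carry such an operator? Can it be chosen so that the third theory contains the other two? This article addresses both.

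Throughout, $(M,\rho)$ is a complete metric space and $\mu$ is a Borel measure such that $V(x,r):=\mu(B(x,r))\in(0,\infty)$ and, for some $d\ge1$,
$$V(x,\lambda r)\le C\lambda^dV(x,r),\qquad x\in M,\ r>0,\ \lambda\ge1. \tag{1.1}$$
For $\beta\ge2$, let
$$W_t(x,y):=\frac{\exp\big(-c\,[\rho(x,y)/t^{1/\beta}]^{\beta/(\beta-1)}\big)}{\sqrt{V(x,t^{1/\beta})V(y,t^{1/\beta})}},$$
where $c>0$ may change between occurrences. A nonnegative self-adjoint operator $L$ on $L^2(M)$ is called *$(\beta,\alpha_0)$-admissible* if $e^{-tL}$ has real symmetric kernels $p_t$ that satisfy the semigroup identity and, for $t\in(0,1]$, the three conditions of [LYY]:

- **(UE)** $|p_t(x,y)|\le CW_t(x,y)$;
- **(HE)** $|p_t(x,y)-p_t(x,y')|\le C[\rho(y,y')/t^{1/\beta}]^{\alpha_0}W_t(x,y)$ when $\rho(y,y')\le t^{1/\beta}$;
- **(SC)** $\int_Mp_t(x,y)\,d\mu(y)=1$.

By the semigroup identity, (SC) then holds for all $t>0$. As in [LYY], $p_t$ is not required to be nonnegative. We call $L$ *globally admissible* if all three conditions hold for all $t>0$.

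The space $M$ is *locally of bounded turning* if there are $R\in(0,\infty]$ and $C_0$ such that any $x,y$ with $\rho(x,y)<R$ lie in a continuum of diameter at most $C_0\rho(x,y)$. It is *of bounded turning* if one can take $R=\infty$.

**Theorem 1.1.** *The following statements are equivalent.*

1. *$M$ carries a $(\beta,\alpha_0)$-admissible operator for some $\beta\geq 2$ and $\alpha_0>0$.*
2. *$M$ is locally of bounded turning.*
3. *$M$ carries a $(\beta,\alpha)$-admissible operator for every $\alpha\in(0,1)$ and every $\beta>2d+2\alpha$.*

*The same equivalence holds between globally admissible operators and bounded turning.*

The existence part has a more precise form. An *$\varepsilon$-chain* is a finite sequence whose steps have length at most $\varepsilon$. For $\theta\ge1$, consider the following condition.

**$(\mathrm C_\theta)$** There are $R\in(0,\infty]$ and $C_0$ such that, if $0<\varepsilon\le\rho(x,y)<R$, then $x$ and $y$ are joined by an $\varepsilon$-chain in $B(x,C_0\rho(x,y))$ with at most $C_0[\rho(x,y)/\varepsilon]^\theta$ steps.

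Quasiconvex spaces satisfy $(\mathrm C_1)$, and local bounded turning implies $(\mathrm C_d)$. We treat two cases together.

**Case I.** $M$ is arbitrary, $k=0$, and $\mathcal P$ is the space of constants.

**Case II.** $M$ is a closed subset of $\mathbb R^N$ with the Euclidean metric, $k\ge1$, and $\mathcal P$ is the space of polynomials of degree at most $k$. Moreover, $M$ preserves Markov's inequality:
$$\sup_{B(x,r)}|\nabla P|\le Cr^{-1}\sup_{B(x,r)}|P|,\qquad x\in M,\ r\in(0,1],\ P\in\mathcal P,$$
where the balls are taken in $M$.

Ahlfors $d$-regular sets with $d>N-1$ preserve Markov's inequality [JW]. Thus Case II includes the Sierpiński gasket and carpet, the Vicsek set and the von Koch curve, for every $k$.

**Theorem 1.2.** *Assume $(\mathrm C_\theta)$. Let $\alpha\in(0,1)$ and*
$$\beta>d+\theta+2(k+\alpha).$$
*Then there is an operator $L$, which is $(\beta,\alpha)$-admissible in Case I and $(\beta,1)$-admissible in Case II, such that, for $t\in(0,1]$ and $x,y\in M$:*

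1. *$\int_Mp_t(x,z)P(z)\,d\mu(z)=P(x)$ for all $P\in\mathcal P$;*
2. *there is $P_{t,x,y}\in\mathcal P$ such that, when $\rho(x,x')<t^{1/\beta}$,*
$$|p_t(x',y)-P_{t,x,y}(x')|\le C\,[\rho(x,x')/t^{1/\beta}]^{k+\alpha}\,W_t(x,y).$$

*In Case I with $R=\infty$, the operator can be chosen globally admissible.*

In particular, every $\beta>d+1$ is the order of an admissible operator on every quasiconvex space satisfying (1.1). Proposition 7.1 shows that $d+1$ cannot be replaced by a smaller number.

Let $B^s_{p,q}(L)$ and $F^s_{p,q}(L)$ be the spaces of [LYY, Definition 3.2] with $\tau=0$, and let $\delta\in(0,1)$ be the dilation parameter used there. For $i\ge0$, put
$$\operatorname{osc}_if(x):=\inf_{P\in\mathcal P}\frac1{V(x,\delta^i)}\int_{B(x,\delta^i)}|f-P|\,d\mu .$$

**Theorem 1.3.** *Let $L$ be as in Theorem 1.2, and assume also the reverse doubling and non-collapsing conditions of [LYY]. Let $0<s<k+\alpha$. Then $B^s_{p,q}(L)$, for $p\in(1,\infty]$ and $q\in(0,\infty]$, and $F^s_{p,q}(L)$, for $p\in(1,\infty)$ and $q\in(1,\infty]$, consist of the functions for which the respective right-hand sides below are finite, and*
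$$\|f\|_{B^s_{p,q}(L)}\sim\|f\|_{L^p}+\|\{\delta^{-is}\operatorname{osc}_if\}\|_{\ell^q(L^p)},$$
$$\|f\|_{F^s_{p,q}(L)}\sim\|f\|_{L^p}+\|\{\delta^{-is}\operatorname{osc}_if\}\|_{L^p(\ell^q)}.$$

In Case I, these are the norms by differences of the first theory [MY, GKZ]. In Case II, they are the norms by local polynomial approximation that describe traces on regular sets [JW, IV]. So both classical scales, up to any smoothness $s_0<1$ and $s_0<\infty$ respectively, are initial parts of scales associated with heat kernels.

We next compare these results with earlier work. The standard admissible operators are generators of diffusions, elliptic operators and their powers, and they are constructed for particular spaces. Positivity of the kernel is a strong restriction. On an Ahlfors $d$-regular geodesic space, a positive kernel with two-sided sub-Gaussian bounds has an order that is determined by $(\rho,\mu)$ and does not exceed $d+1$ [GHL]. Barlow [B] and Murugan [Mu2] construct spaces realizing the possible exponents, whereas here the space is prescribed. Cao and Qiu [CQ1] found a carpet-like fractal with no self-similar sub-Gaussian diffusion.

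For diffusions, Murugan [Mu1] derived chain conditions from heat kernel bounds. Proposition 2.2 is a counterpart that does not use positivity. Comparisons of the first and third theories for a given operator appear in [CKP], [CQ2] and [LYY, Section 7.2], and the proof of Theorem 1.3 follows the usual pattern. The new point is that an operator with the required regularity exists.

The main difficulty is that (UE) forces $L$ to be local. An operator that is diagonal in a wavelet basis, such as that of [AH], does not have this property in general. We build nested networks of arcs in $M$. Each arc carries a finite-dimensional space of rough functions whose coefficients can be read from any subarc, however short. These coefficients transmit the data of a Whitney extension along the network. As a result, the spline space of each level is cut out of the next one by conditions imposed at single points. The quadratic form of $L$ is a weighted sum of the squares of these conditions.

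Several ingredients come from earlier work. Arcs are straightened by the method of Tukia [T] and Mackay [Ma]. The rough functions are lacunary sums of the kind used by Assouad [As], and reading a coefficient from a rough coordinate is familiar from controlled paths [Gu]. We also use Whitney's extension formula [W] and the exponential weights of Agmon and Davies (see [D]).

The article is organized as follows. Section 2 proves the necessity of bounded turning and introduces Whitney fields. Sections 3 and 4 construct the networks and the splines. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6. Section 7 discusses sharpness. One geometric lemma is proved in the appendix.

Finally, we fix some notation. Positive constants $C$ and $c$ may vary from line to line and never depend on points, levels or functions. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. We often use the following consequence of (1.1): an $\varepsilon$-separated subset of a ball of radius $r\ge\varepsilon$ has at most $C(r/\varepsilon)^d$ points. In particular, closed balls are compact.

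## 2 Preliminaries

In this section, we first derive bounded turning from the heat kernel estimates. We then introduce a language that covers Cases I and II at once.

### 2.1 Chains and bounded turning

**Lemma 2.1.** (i) *Local bounded turning implies $(\mathrm C_d)$ with the same $R$.*

(ii) *Suppose that any $x,y$ with $0<\rho(x,y)<R$ are joined by a $\rho(x,y)/2$-chain in $B(x,C_0\rho(x,y))$. Then they are joined by a path of diameter at most $4C_0\rho(x,y)$.*

*Proof.* For (i), take a maximal $\varepsilon/3$-separated subset of a continuum joining $x$ and $y$. By connectedness, it provides an $\varepsilon$-chain without repetitions from $x$ to $y$. Its cardinality is bounded by doubling.

For (ii), replace each step of the chain by a chain of the same kind, and repeat. At the $j$th repetition the new points lie within $C_02^{-j}\rho(x,y)$ of the old ones. Parametrized by nested partitions of $[0,1]$, the chains converge uniformly to the required path, since $M$ is complete. ∎

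**Proposition 2.2.** *If $M$ carries an admissible operator, then it is locally of bounded turning. If the operator is globally admissible, then $M$ is of bounded turning.*

*Proof.* Write $e^{-tL}f(z)=\int p_t(z,w)f(w)\,d\mu(w)$ for bounded $f$. By (UE) and (1.1),
$$\int_{\rho(z,w)\ge a}|p_t(z,w)|\,d\mu(w)\lesssim e^{-ca/t^{1/\beta}},\qquad a\ge0. \tag{2.1}$$

Let $r:=\rho(x,y)>0$, and let $K$, $J\in\mathbb N$ and $H$ be large. Put $t:=(Kr)^\beta$ and $s:=t/J$, and assume $t\le1$ in the local case. Let $f$ be the indicator of the set of points joined to $x$ by $r/2$-chains inside $B(x,Hr)$. Suppose that $f(y)=0$.

For $z\in B(x,(H-1)r)$, the function $f$ is constant on $B(z,r/2)$. By (SC) and (2.1), the function $h:=e^{-sL}f-f$ therefore satisfies $|h|\lesssim e^{-cJ^{1/\beta}/K}$ on $B(x,(H-1)r)$. It satisfies $|h|\lesssim1$ everywhere. Since $e^{-tL}f-f=\sum_{j=0}^{J-1}e^{-jsL}h$, another use of (2.1) gives, for $z\in\{x,y\}$,
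$$|e^{-tL}f(z)-f(z)|\lesssim J\big(e^{-cJ^{1/\beta}/K}+e^{-c(H-2)/K}\big).$$
On the other hand, (HE) gives $|e^{-tL}f(x)-e^{-tL}f(y)|\lesssim K^{-\alpha_0}$.

Choose first $K$, then $J$, and then $H$ large, independently of $x$ and $y$. We obtain $1=f(x)-f(y)<1$, which is impossible. Hence $f(y)=1$, and Lemma 2.1(ii) applies. ∎

### 2.2 Whitney fields

For $P\in\mathcal P$, let
$$|P|_{x,r}:=\sum_{|\nu|\le k}r^{|\nu|}|\partial^\nu P(x)|.$$
In Case I this is just $|P|$. We use without comment that, for $r\le r'$,
$$|P|_{x,r}\le|P|_{x,r'}\le(r'/r)^k|P|_{x,r},\qquad |P|_{y,r}\lesssim[1+\rho(x,y)/r]^k|P|_{x,r}.$$
We also have
$$|P|_{x,r}\lesssim\frac1{V(x,r)}\int_{B(x,r)}|P|\,d\mu, \tag{2.2}$$
for all $r$ in Case I and for $r\le1$ in Case II. Indeed, iterating Markov's inequality gives a point of $B(x,r/2)$ at which $|P|\gtrsim|P|_{x,r}$. This bound persists on a ball of radius $cr$ about that point.

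A *field* on $E\subset M$ is a map $x\mapsto u_x$ from $E$ to $\mathcal P$. Its *scalar part* is $u(x):=u_x(x)$. Elements of $\mathcal P$ are regarded as constant fields. For $\kappa\in(0,1)$, let
$$[u]_{\kappa,E}:=\sup_{x\ne y\in E}\frac{|u_x-u_y|_{x,\rho(x,y)}}{\rho(x,y)^{k+\kappa}}.$$
Then $|u_x-u_y|_{x,r}\le[u]_{\kappa,E}\,r^k\rho(x,y)^\kappa$ for $r\ge\rho(x,y)$. In Case I, a field is a function and this is its Hölder seminorm.

In Case I, a *cutoff of scale $r$* is a function $\chi$ on $M$ with $|\chi|+r\operatorname{Lip}\chi\lesssim1$. In Case II, it is a smooth function on $\mathbb R^N$ with $|\partial^\nu\chi|\lesssim r^{-|\nu|}$ for $|\nu|\le k+1$, and the balls describing its support are Euclidean. Let $\mathrm jF$ be the field of Taylor polynomials of order $k$ of $F$; in Case I, $\mathrm jF=F$. If $\chi$ is a cutoff of scale $r$ supported in $B(p,Cr)$, then $u:=\mathrm j(\chi P)$ satisfies, with $\varrho:=\rho(x,y)$,
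$$|u_x|_{x,r}\lesssim|P|_{p,r},\qquad|u_x-u_y|_{x,\varrho}\lesssim(\varrho/r)^k\min\{1,\varrho/r\}\,|P|_{p,r}. \tag{2.3}$$

From here to the end of Section 5, we assume $(\mathrm C_\theta)$ and fix $\alpha,\beta$ as in Theorem 1.2. We choose $\kappa\in(\alpha,1)$ and $\theta'>\theta$ so that
$$\sigma:=k+\kappa\qquad\text{and}\qquad\eta:=\tfrac12(\beta-d-\theta'-2\sigma)>0 .$$

## 3 Skeletons

In this section, we construct nested networks of arcs that become dense in $M$. All constants depend only on (1.1), $C_0$, $\theta$ and $\theta'$.

**Definition 3.1.** An arc $\gamma$ with endpoints $a,b$ in a closed set $G$ is an *ear* of $G$, with constant $C_1$, if

- (E1) $\operatorname{diam}\gamma[x,y]\le C_1\rho(x,y)$ for $x,y\in\gamma$, where $\gamma[x,y]$ is the subarc from $x$ to $y$;
- (E2) $\operatorname{dist}(z,G)\ge C_1^{-1}\min\{\rho(z,a),\rho(z,b)\}$ for $z\in\gamma$;
- (E3) for $0<\varepsilon\le r$, each set $\gamma\cap B(z,r)$ is covered by at most $C_1(r/\varepsilon)^{\theta'}$ balls of radius $\varepsilon$.

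The next lemma is proved in Section 8. It fixes the constant $C_1$.

**Lemma 3.2.** *There is $C_1\ge1$ with the following property. Let $G$ be closed, and let $x,y\in G$ with $0<\rho(x,y)<R/C_1$. Put $B:=B(x,C_1\rho(x,y))$. Suppose that $G\cap B$ carries an equivalence relation for which $x$ and $y$ are inequivalent and the distances between inequivalent points have a positive lower bound. Then $B$ contains an ear of $G$ with inequivalent endpoints.*

A *skeleton of size at least $\tau$* is the union of a locally finite, linearly ordered family of *pieces*, each of one of two kinds:

- a *seed*, which is a point at distance at least $\tau$ from the earlier pieces;
- an ear of the union of the earlier pieces, whose endpoints are at least $\tau$ apart.

Every point of a skeleton has an earliest piece. It is either that seed or an interior point of that ear.

**Lemma 3.3.** *There are $N_0$, $K_0\geq1$ and $c_0\le1/K_0$ such that, for every skeleton $G$ of size at least $\tau$:*

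1. *a ball of radius $\tau$ meets at most $N_0$ pieces;*
2. *any $x,y\in G$ with $\rho(x,y)\le c_0\tau$ are joined in $G$ by a path of diameter at most $K_0\rho(x,y)$.*

*Proof.* An ear meeting $B(x,\tau)$ contains a point of $B(x,2\tau)$ at distance at least $\tau/8$ from both endpoints. To find one, move away from the nearer endpoint if necessary. By (E2), this point is at distance at least $\tau/(8C_1)$ from all earlier pieces. Seeds have the same property. Doubling now gives the first assertion.

If $x$ and $y$ have the same earliest piece, the second assertion follows from (E1). Otherwise, suppose that the earliest piece of $x$ is the later one. It is not a seed, because $\rho(x,y)<\tau$. By (E2), one of its endpoints $a$ satisfies $\rho(x,a)\le C_1\rho(x,y)$. By (E1), $a$ is joined to $x$ by a subarc of diameter at most $C_1^2\rho(x,y)$.

Replace $x$ by $a$ and repeat. Each step uses a strictly earlier ear and multiplies the distance by at most $1+C_1$. If $c_0$ is small, the first $N_0+1$ steps stay in $B(x,\tau)$. So the procedure stops within $N_0$ steps. ∎

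**Proposition 3.4.** *There are $c_*,c_\dagger\in(0,1)$ and $K_*\ge1$ with the following property. Let $A\ge1/c_*$, $0<r_0\le c_\dagger R$ and $r_l:=r_0A^{-l}$. Then there are skeletons $G_0\subset G_1\subset\cdots$ such that:*

1. *$G_0$ is a maximal $r_0$-separated set of seeds. For $l\ge1$, $G_l$ is obtained from $G_{l-1}$ by appending pieces in finitely many steps, the pieces of one step being disjoint.*
2. *$G_l$ has size at least $c_*r_l$, and every point of $M$ is at distance less than $r_l$ from $G_l$.*
3. *For $l\ge1$, any $x,y\in G_l$ with $\rho(x,y)\le r_0$ lie in a continuum in $G_l$ of diameter at most $K_*\rho(x,y)$.*

It is essential that these constants do not depend on $A$. The pieces appended to $G_{l-1}$ are said to be *born at level $l$*.

*Proof.* Suppose that $G_{l-1}$ has been constructed, and put $r:=r_l$. Its size is at least $c_*r_{l-1}\ge r$. Append a maximal $r$-separated family of seeds at distance at least $r$ from $G_{l-1}$, and call the result $G'$. Every point of $M$ is at distance less than $r$ from $G'$.

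Let $K:=3+6C_1$. Split a maximal $r$-separated set $X\subset M$ into boundedly many $10Kr$-separated classes. We treat these classes in turn, and all points of one class simultaneously. Let $G$ be the current skeleton and $\tau\le r$ the current lower bound for its size.

For $x\in X$, call two points equivalent if they lie in the same component of $G\cap\overline B(x,2Kr)$. By Lemma 3.3, inequivalent points of $B(x,Kr)$ are more than $c_0\tau$ apart. Thus at most $C(r/\tau)^d$ components meet $B(x,Kr)$.

As long as $G\cap B(x,3r)$ contains inequivalent points, use Lemma 3.2 to append an ear in $B(x,Kr)$ with inequivalent endpoints. This lowers the number of components meeting $B(x,Kr)$ and replaces $\tau$ by $c_0\tau$. Ears appended simultaneously are at least $8Kr$ apart, so (E2) holds for any ordering of them.

Each class therefore requires a number of steps bounded in terms of $r/\tau$ at its start. The total number of steps is at most a constant $n_0$, independent of $A$ and $l$. Let $G_l$ be the result and $c_*:=c_0^{n_0}$. The first two assertions follow.

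For $\rho(x,y)\le c_0c_*r$, the third assertion is Lemma 3.3. For larger distances, note that every point of $G_l$ is joined to $G'$ by a continuum in $G_l$ of diameter at most $2n_0Kr$. So it suffices to join $x,y\in G'$ by a continuum in $G_l$ of diameter at most $C[\rho(x,y)+r]$.

Take a path from Lemma 2.1(ii), and points $z_i$ along it with steps at most $r/2$. Choose $g_i\in G'$ and $x_i\in X$ within distance $r$ of $z_i$, with $g_i$ equal to $x$ and $y$ at the two ends. Then $g_i,g_{i+1}\in B(x_i,3r)$, so these points are joined in $G_l\cap\overline B(x_i,2Kr)$. The union of the joining continua has the required diameter. This finishes the proof of Proposition 3.4. ∎

## 4 Splines

In this section, we construct nested spaces $\mathcal V_l$ of fields on $M$, together with functionals supported at single points that cut $\mathcal V_{l-1}$ out of $\mathcal V_l$.

The parameters are chosen in the order $\vartheta,q,b,n$. First fix $\vartheta:=c_*/(2N_0+4)$. The number $q$ is fixed in Lemma 4.2. Then $A:=q^b$, with $b\in\mathbb N$ fixed after Lemma 4.3, and $n$ depends on $A$. **Up to the end of Lemma 4.3, implicit constants do not depend on $b$ or $n$.**

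### 4.1 Splines on a skeleton

Let $s_g:=\vartheta r_0q^{-g}$. Orient each ear. If it is born at level $m$, divide it, for every $g\ge bm$, into subarcs of *generation $g$* with diameters in $[s_g,2s_g]$, each generation refining the previous one. To do so, cut off successive subarcs of diameter $s_g$ and join the remainder to the last of them. By (E1), the endpoints of these subarcs are $s_g/C_1$-separated.

The subarcs of generation $bl$ on the ears of $G_l$ are the *edges of level $l$*. An edge $e$ has endpoints $e^-,e^+$ and diameter between $\vartheta r_l$ and $2\vartheta r_l$. We write $|P|_e:=|P|_{e^-,r_l}$.

A *node of level $l$* is a seed of $G_l$, or an endpoint of an edge that is interior to the ear of that edge. Every edge has at least one endpoint of the latter kind. By (E1) and (E2), the nodes of level $l$ are $cr_l$-separated. Hence a ball of radius $Cr_l$ meets boundedly many edges of level $l$. By (E3),
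$$\text{an edge of level }l\text{ contains at most }C(r_l/r_j)^{\theta'}\text{ endpoints of its subedges of level }j\ge l. \tag{4.1}$$

**Lemma 4.1.** *Let $\omega\ge0$ be a function on $G_l$, let $x\in G_l$, and let $a\ge0$. Suppose that $\omega\le a$ at the nodes of level $l$ in $B(x,r_l)$, and that*
$$\sup_e\omega\lesssim\omega(e^-)+\omega(e^+)+a$$
*for all edges $e\subset B(x,r_l)$ of level $l$. Then $\omega(x)\lesssim a$.*

*Proof.* If $x$ is not a node, it lies on an edge of its earliest piece. One endpoint of this edge is a node. The other is a node or lies on a strictly earlier piece. In the latter case, repeat the argument at that endpoint. Each step moves by at most $2\vartheta r_l$. By Lemma 3.3 and the choice of $\vartheta$, there are at most $N_0$ steps. ∎

Let $\gamma$ be an ear born at level $m$. For each $g\ge bm$, number the endpoints $v$ of its subarcs of generation $g$ consecutively. Choose cutoffs $\chi_v$ of scale $s_g$, equal to $1$ near $v$ and supported in $B(v,s_g/(3C_1))$.

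For $\mathbf c=(c_i)_{i\in\mathbb Z/n\mathbb Z}\in\mathcal P^n$, put $\|\mathbf c\|:=\max_i|c_i|_{0,1}$, and define a field on $\gamma$ by
$$h[\mathbf c]:=\sum_{g\ge bm}s_g^\sigma\sum_{v\text{ odd}}\mathrm j\Big(\chi_v\;c_{g\bmod n}\Big(\frac{\cdot-v}{s_g}\Big)\Big).$$
In Case I, the $c_i$ are constants and the change of variable is omitted. Let
$$U_\gamma:=\{P+h[\mathbf c]:\ P\in\mathcal P,\ \mathbf c\in\mathcal P^n\}.$$
For an edge $e\subset\gamma$ of level $l$, the $n-1$ indices $i\not\equiv bl \pmod n$ are the *slots* of $e$. For $f=P+h[\mathbf c]$ and a slot $i$, let
$$Q_{e,i}f:=r_l^\sigma\,c_i\big((\cdot-e^-)/r_l\big).$$

**Lemma 4.2.** *Let $q$ be large enough, and let $e\subset\gamma$ be an edge of level $l$. Then $f=P+h[\mathbf c]$ satisfies*
$$r_l^\sigma[f]_{\kappa,\gamma}\lesssim r_l^\sigma\|\mathbf c\|\lesssim|f_{e^+}-f_{e^-}|_e+\max_i|Q_{e,i}f|_e \tag{4.2}$$
*and*
$$r_l^\sigma\|\mathbf c\|\le C_n\sup_{x,y\in e}|f_x-f_y|_e. \tag{4.3}$$
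*The map $f\mapsto(f_{e^-},f_{e^+},(Q_{e,i}f)_i)$ is a bijection from $U_\gamma$ onto $\mathcal P^{n+1}$.*

By (4.3), the vector $\mathbf c=\mathbf c(f)$, and hence $f$, is determined by the restriction of $f$ to any subarc.

*Proof.* By (2.3), with $\varrho=\rho(x,y)$,
$$|f_x-f_y|_{x,\varrho}\lesssim\|\mathbf c\|\,\varrho^k\sum_gs_g^\kappa\min\{1,\varrho/s_g\}\lesssim\|\mathbf c\|\varrho^\sigma .$$
This is the first inequality in (4.2).

Let $v,v'$ be the endpoints of a subarc of generation $g$, with $v$ odd. Generation $g$ contributes exactly $s_g^\sigma c_{g\bmod n}((\cdot-v)/s_g)$ to $f_v-f_{v'}$. By (2.3), the other generations contribute, in the norm $|\cdot|_{v,s_g}$, at most
$$Cs_g^\sigma\|\mathbf c\|\sum_{j\ge1}\big(q^{-j\kappa}+q^{-j(1-\kappa)}\big).$$
Fix $q$ so large that this is at most $s_g^\sigma\|\mathbf c\|/2$. Then
$$|f_v-f_{v'}|_{v,s_g}\ge s_g^\sigma\big(|c_{g\bmod n}|_{0,1}-\tfrac12\|\mathbf c\|\big). \tag{4.4}$$

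Taking $g=bl$ gives the second inequality in (4.2). It follows that the linear map $(P,\mathbf c)\mapsto(f_{e^-},f_{e^+},(Q_{e,i}f)_i)$ is injective, and hence bijective. For (4.3), apply (4.4) to a subarc of $e$ whose generation $g\in[bl,bl+n)$ satisfies $|c_{g\bmod n}|_{0,1}=\|\mathbf c\|$. ∎

Let $\mathcal S_l$ be the space of fields on $G_l$ that agree on each edge $e\subset\gamma$ of level $l$ with an element of $U_\gamma$. The *coordinates* of $f\in\mathcal S_l$ are the polynomials $f_z$ at the nodes and the polynomials $Q_{e,i}f$. They can be prescribed arbitrarily and determine $f$. Indeed, one defines $f$ ear by ear, taking the values at the ends of an ear from earlier pieces. By (4.2) and Lemma 4.1, $|f_x|_{x,r_l}$ is bounded by a constant times the largest norm of a coordinate located in $B(x,r_l)$.

We also need the following gluing property:
$$[f]_{\kappa,e}\le H\text{ on all edges of level }l\quad\Longrightarrow\quad|f_x-f_y|_{x,\rho(x,y)}\lesssim H\rho(x,y)^\sigma\ \text{ if }\rho(x,y)<r_l. \tag{4.5}$$
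For $l=0$ there is nothing to prove. Otherwise, the continuum of Proposition 3.4 joining $x$ to $y$ is covered by boundedly many edges. It therefore contains a chain from $x$ to $y$ with boundedly many steps, each within one edge.

### 4.2 Extension to the next level

Fix $m\ge0$ and put $D(x):=\operatorname{dist}(x,G_m)$. Edges of level $m+1$ on ears born at level $m+1$ are called *new*. Let $Z$ be the set of nodes of level $m+1$ outside $G_m$. On $Z$ we have $r_{m+1}\lesssim D<r_m$.

Let $c_1:=1/(8K_*)$. Take a maximal $Y\subset Z$ such that $\rho(y,y')\ge c_1\min\{D(y),D(y')\}$ for distinct $y,y'\in Y$. The balls $B(y,c_1D(y))$ cover $Z$, and the balls $B_y:=B(y,2c_1D(y))$ have bounded overlap. Choose cutoffs $\psi_y$ of scale $D(y)$ that equal $1$ on the former balls and are supported in the latter. Enumerate $Y$, and put
$$\chi_y:=\psi_y\prod_{y'<y}(1-\psi_{y'}).$$
These are cutoffs of scale $D(y)$, and their sum is $1$ near $Z$.

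Join $y\in Y$ to a nearest point of $G_m$ by a continuum as in Proposition 3.4. Follow a chain of intersecting edges along this continuum until an edge first meets $G_m$. All edges used are new. Let $a(y)$ be a point of $G_m$ on the last one. Then $\rho(y,a(y))\lesssim D(y)$.

If $z\in Z\cap B_y$, then $z$ is joined to $y$ by a continuum in $G_{m+1}$ of diameter at most $D(y)/4$. This continuum avoids $G_m$. Concatenating and removing loops, we obtain a sequence
$$\pi(z,y)=(e_1,\dots,e_J)$$
of distinct new edges in $B(z,Cr_m)$, such that $z\in e_1$, $a(y)\in e_J$, and consecutive edges intersect. We call it a *route*.

The number of routes through an edge is bounded in terms of $A$. Choose $n$ so that $n-1$ exceeds this bound. On each new edge, assign distinct slots to the routes through it. Put $\varepsilon:=A^{-\sigma}$.

We extend $f\in\mathcal S_m$ to an element of $\mathcal S_{m+1}$ as follows. It is unchanged on $G_m$. At $z\in Z$ and on new edges $e$, we set
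$$f_z:=\Big(\mathrm j\sum_y\chi_yf_{a(y)}\Big)_z,\qquad Q_{e,i}f:=\begin{cases}\varepsilon\,(f_{a(y)}-f_{e^-})&\text{if slot }i\text{ is assigned to }\pi(z,y),\\0&\text{if slot }i\text{ is unassigned.}\end{cases} \tag{4.6}$$
This defines $f$ ear by ear. The extension is linear and preserves constant fields. Its value at $x$ depends only on $f$ in $G_m\cap B(x,Cr_m)$.

**Lemma 4.3.** *There is $K\geq 1$, independent of $b$, $n$ and $m$, such that $[f]_{\kappa,G_{m+1}}\le K[f]_{\kappa,G_m}$.*

*Proof.* Let $H:=[f]_{\kappa,G_m}$. For $z\in Z$, let $a\in G_m$ be a nearest point. Near $Z$ we have
$$\sum_y\chi_yf_{a(y)}=f_a+\sum_y\chi_y\,(f_{a(y)}-f_a).$$
Only boundedly many $B_y$ meet $B(z,D(z)/2)$, and each of them satisfies $|f_{a(y)}-f_a|_{z,D(z)}\lesssim HD(z)^\sigma$. By (2.3), we get $|f_z-f_a|_{z,D(z)}\lesssim HD(z)^\sigma$. We also get $|f_z-f_{z'}|_{z,\varrho}\lesssim H\varrho^\sigma$ for $z'\in Z$ with $\varrho=\rho(z,z')<D(z)/2$. All other pairs can be compared through nearest points of $G_m$. Hence
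$$[f]_{\kappa,G_m\cup Z}\lesssim H. \tag{4.7}$$

Let $r:=r_{m+1}$, and let $e$ be a new edge with an endpoint $z\in Z$. Put $\omega(x):=|f_x-f_z|_{z,r}$. By (4.7), $\omega\lesssim Hr^\sigma$ on $(G_m\cup Z)\cap B(z,2r)$. On a new edge $e'\subset B(z,2r)$, (4.6) and (4.7) give
$$|Q_{e',i}f|_{e'}\lesssim\varepsilon\,[Hr_m^\sigma+\omega(e'^-)]\le Hr^\sigma+\omega(e'^-).$$
By (4.2) and Lemma 4.1, it follows that $\omega\lesssim Hr^\sigma$ on $e$. Then (4.2) gives $[f]_{\kappa,e}\lesssim H$.

Pairs of points at distance less than $r$ are now covered by (4.5). For the remaining pairs, move each point along its edge to $G_m\cup Z$ and use (4.7). This finishes the proof of Lemma 4.3. ∎

Now fix $b$ so that $A\ge1/c_*$ and $K\le A^{\kappa-\alpha}$. From here on, constants may depend on $A$ and $n$.

Split each coordinate $Q$ of $\mathcal S_l$, located at the point $p$ (a node or $e^-$), into the scalars $r_l^{|\nu|}\partial^\nu Q(p)$. Denote these scalar coordinates by $\xi_x$, $x\in X_l$, and their locations by $p_x$. A ball of radius $Cr_l$ contains the locations of boundedly many of them.

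Let $\varphi_x\in\mathcal S_l$ be the field with $\xi_{x'}(\varphi_x)=\delta_{xx'}$, and extend it successively to all $G_j$. By (4.2), (4.5) and Lemma 4.3,
$$[\varphi_x]_{\kappa,G_j}\lesssim K^{j-l}r_l^{-\sigma}\le r_l^{-k-\alpha}r_j^{\alpha-\kappa},\qquad j\ge l.$$
Let $y,y'\in\bigcup_iG_i$ with $\rho(y,y')\sim r_j$ and $j\ge l$. Compare both points with their nearest points in $G_j,G_{j+1},\dots$. This gives
$$|(\varphi_x)_y-(\varphi_x)_{y'}|_{y,r_j}\lesssim r_l^{-k-\alpha}r_j^k\sum_{i\ge j}r_i^\alpha\lesssim(r_j/r_l)^{k+\alpha}.$$
So $\varphi_x$ extends continuously to $M$. Writing $N_l(u;E):=\sup_{y\in E}|u_y|_{y,r_l}$, we have
$$\operatorname{supp}\varphi_x\subset B(p_x,Cr_l),\qquad N_l(\varphi_x;M)+r_l^{k+\alpha}[\varphi_x]_{\alpha,M}\lesssim1. \tag{4.8}$$

Let $\mathcal V_l$ be the space of all sums $\sum_{x\in X_l}a_x\varphi_x$, which are locally finite, and let $\mathcal V:=\bigcup_l\mathcal V_l$. Then $\mathcal P\subset\mathcal V_0\subset\mathcal V_1\subset\cdots$. By (4.3),
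$$|\xi_x(u)|\lesssim N_l(u;B(p_x,r_l)),\qquad u\in\mathcal V_l,\ x\in X_l. \tag{4.9}$$

### 4.3 Functionals supported at points

Let $u\in\mathcal V$, let $e\subset\gamma$ be an edge, and let $p\in e$. Denote by $T_{e,p}u$ the element of $U_\gamma$ that agrees with $u$ on a short subarc of $e$ starting at $p$. We take this subarc toward $e^+$ unless $p=e^+$.

If slot $i$ of a new edge $e$ is assigned to a route $\pi$, put
$$S_{e,\pi}f:=f_{e^-}+\varepsilon^{-1}Q_{e,i}f,\qquad f\in U_\gamma .$$
By (4.6), this is the polynomial that the route transmits.

For $j\ge1$, consider the following expressions. In (F2)–(F4), the edges and routes are those of the extension from level $j-1$ to level $j$.

- **(F1)** For each edge of level $j-1$, and each common endpoint $p$ of two of its subedges $e,e'$ of level $j$:
$$r_j^\sigma\,[\mathbf c(T_{e,p}u)-\mathbf c(T_{e',p}u)].$$
- **(F2)** For each route $\pi=\pi(z,y)=(e_1,\dots,e_J)$, with fixed points $p_i\in e_i\cap e_{i+1}$ for $i<J$:
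$$S_{e_i,\pi}T_{e_i,p_i}u-S_{e_{i+1},\pi}T_{e_{i+1},p_i}u\qquad\text{and}\qquad S_{e_J,\pi}T_{e_J,a(y)}u-u_{a(y)}.$$
- **(F3)** For each $z\in Z$, where $e(y)$ is the first edge of $\pi(z,y)$:
$$u_z-\Big(\mathrm j\sum_y\chi_y\,S_{e(y),\pi(z,y)}T_{e(y),z}u\Big)_z .$$
- **(F4)** For each unassigned slot $i$ of a new edge $e$: $\ Q_{e,i}T_{e,e^-}u$.

Each expression depends only on the germ of $u$ at one point $p$. Split it into scalars, using the coefficients $\partial^\nu c_i(0)$ in (F1) and $r_j^{|\nu|}\partial^\nu(\cdot)(p)$ in (F2)–(F4). Let $\Lambda_j$ be the resulting family of linear functionals $\lambda$, with locations $p_\lambda$. A ball of radius $Cr_j$ contains the locations of boundedly many of them.

By (4.6), and by (4.3) applied on edges of level $l$, every $\lambda\in\Lambda_j$ satisfies
$$\lambda=0\text{ on }\mathcal V_{j-1},\qquad|\lambda(u)|\lesssim(r_j/r_l)^\sigma N_l(u;B(p_\lambda,r_l))\quad\text{for }u\in\mathcal V_l,\ l\ge j. \tag{4.10}$$

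For $u\in\mathcal V$, let $u_{(l)}\in\mathcal V_l$ have the coordinates $u_z$ at the nodes and $Q_{e,i}T_{e,e^-}u$ in the slots. Put $w_l:=u_{(l)}-u_{(l-1)}$. Since $u_{(l)}=u$ for large $l$, we have the finite decomposition $u=u_{(m)}+\sum_{l>m}w_l$.

**Proposition 4.4.** *For $l\ge1$ and $x\in X_l$, there are sets $\Lambda_j(x)\subset\Lambda_j$, $j\geq l$, each consisting of at most $C(r_l/r_j)^{\theta'}$ functionals located in $B(p_x,Cr_l)$, such that, for all $u\in\mathcal V$,*
$$|\xi_x(w_l)|\lesssim\sum_{j\ge l}(r_l/r_j)^\sigma\sum_{\lambda\in\Lambda_j(x)}|\lambda(u)|. \tag{4.11}$$

*Proof.* Let $B:=B(p_x,Cr_l)$ with $C$ large. Let $\Lambda_l(x)$ consist of all functionals of level $l$ located in $B$. For $j>l$, let $\Lambda_j(x)$ consist of the functionals (F1) of level $j$ that belong to subarcs of edges of level $l$ contained in $B$. The cardinality bound follows from (4.1). Denote the right-hand side of (4.11) by $a$. The estimates below hold on successively smaller balls about $p_x$, all of radius comparable to $r_l$.

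Let $e$ be an edge of level $l$ or $l-1$, and let $f:=T_{e,e^-}u$. Along $e$, the field $u$ passes from one element of $U_\gamma$ to another at finitely many points $p$. At such a point it changes by $h[\mathbf c_p]-h[\mathbf c_p]_p$, where $\mathbf c_p$ is the jump of $\mathbf c$. These jumps are recorded by (F1), so $r_l^\sigma\sum_p\|\mathbf c_p\|\lesssim a$. By (4.2), $u-f$ is $O(a)$ on $e$, and all coordinates of $T_{e,p}u-f$ are $O(a)$ for every $p\in e$.

If $e$ has level $l$, then $u_{(l)}-f$ has zero slots on $e$. Also, $u_{(l)}=u$ at the nodes. Thus (4.2) and Lemma 4.1 show that $u-u_{(l)}$ is $O(a)$ on $G_l$. It follows that all coordinates of $T_{e,p}u-T_{e,p}u_{(l)}$ are $O(a)$. In the same way, $u-u_{(l-1)}$ is $O(a)$ on $G_{l-1}$.

Consequently, $w_l$ is $O(a)$ on $G_{l-1}$. Moreover, for $\lambda\in\Lambda_l$ of types (F2)–(F4),
$$\lambda(w_l)=\lambda(u_{(l)})=\lambda(u)+O(a)=O(a).$$

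On each new edge $e$, the field $w_l$ is a single element of $U_\gamma$. Routes have bounded length and end on $G_{l-1}$. So (F2) gives $S_{e,\pi}w_l=O(a)$ along every route, and (F3) then gives $(w_l)_z=O(a)$ for $z\in Z$. By the definition of $S_{e,\pi}$ and by (F4),
$$|Q_{e,i}w_l|_e\lesssim a+|(w_l)_{e^-}|_e$$
in every slot. By (4.2) and Lemma 4.1, $w_l$ is $O(a)$ on $G_l$. Finally, (4.3) bounds its coordinates. This finishes the proof of Proposition 4.4. ∎

## 5 The operator and its heat kernel

In this section, we define the quadratic form of $L$, establish its local properties, and deduce the heat kernel estimates.

### 5.1 The quadratic form

Let $\mathsf m_l(x):=V(x,r_l)r_l^{-\beta}$. By (1.1),
$$\mathsf m_l(x)\lesssim(r_j/r_l)^{\beta-d}\,\mathsf m_j(y)\qquad\text{if }j\ge l\text{ and }\rho(x,y)\lesssim r_l. \tag{5.1}$$
For $u\in\mathcal V$, define the measures
$$\Gamma^j(u):=\sum_{\lambda\in\Lambda_j}\mathsf m_j(p_\lambda)|\lambda(u)|^2\,\delta_{p_\lambda},\qquad\Gamma(u):=\sum_{j\ge1}\Gamma^j(u),\qquad\Gamma_l(u):=\Gamma(u)+r_l^{-\beta}|u|^2\mu,$$
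where $|u|$ refers to the scalar part. Put $\mathcal E(u):=\Gamma(u)(M)$ and
$$\mathfrak e_l(u;z):=\big[\Gamma_l(u)(B(z,Cr_l))/\mathsf m_l(z)\big]^{1/2}.$$
The constant $C$ here may be enlarged finitely many times.

Proposition 4.4, (5.1) and the Cauchy–Schwarz inequality, first in $\lambda$ and then in $j$, give
$$\mathsf m_l(p_x)|\xi_x(w_l)|^2\lesssim\sum_{j\ge l}(r_j/r_l)^\eta\,\Gamma^j(u)(B(p_x,Cr_l)). \tag{5.2}$$
In particular, for $j>l$,
$$N_j(w_j;B(z,Cr_l))+r_j^{k+\alpha}[w_j]_{\alpha,B(z,Cr_l)}\lesssim(r_j/r_l)^{(\beta-d)/2}\,\mathfrak e_l(u;z). \tag{5.3}$$

**Lemma 5.1.** *For $u\in\mathcal V$, $z\in M$ and $m\ge0$,*
$$N_m(u;B(z,r_m))+r_m^{k+\alpha}[u]_{\alpha,B(z,r_m)}\lesssim\mathfrak e_m(u;z).$$
*The same bound holds for $u_{(m)}$ in place of $u$ on the left.*

*Proof.* Since $(\beta-d)/2>k+\alpha$, summing (5.3) proves the asserted bound for $u-u_{(l)}$ at every level $l$. Applying (4.8) and (4.9) to $u_{(l)}$, we obtain
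$$r_l^{k+\alpha}[u]_{\alpha,B(y,r_l)}\lesssim N_l(u;B(y,Cr_l))+\mathfrak e_l(u;y). \tag{5.4}$$
Apply (2.2) to the polynomial $u_y$ on $B(y,tr_l)$, where $t\in(0,1)$, and compare $u_y$ with the scalar part of $u$. With (5.4), this gives
$$|u_y|_{y,r_l}\le Ct^\alpha N_l(u;B(y,Cr_l))+C_t\,\mathfrak e_l(u;y). \tag{5.5}$$

For $l\ge m$, let $\nu_l:=N_l\big(u;B(z,Cr_m+C\sum_{m\le i<l}r_i)\big)$. These numbers are bounded in $l$, and all the balls lie in $B(z,C'r_m)$. By (5.5) and (1.1),
$$\nu_l\le Ct^\alpha A^k\nu_{l+1}+C_tA^{(l-m)d/2}\,\mathfrak e_m(u;z).$$
Choose $t$ with $Ct^\alpha A^k\le A^{-d}/2$ and iterate. We get $\nu_m\lesssim\mathfrak e_m(u;z)$, and (5.4) completes the proof. ∎

Let $\mathcal V_c$ be the space of compactly supported elements of $\mathcal V$. The next lemma replaces multiplication by cutoff functions, which is not available in $\mathcal V$.

**Lemma 5.2.** *Let $Y_m$ be a maximal $r_m$-separated subset of $M$. There are linear maps $u\mapsto u^y$ of $\mathcal V_c$ into itself, $y\in Y_m$, such that $u=\sum_yu^y$, the measure $\Gamma_m(u^y)$ is supported in $B(y,Cr_m)$, and*
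$$\Gamma_m(u^y)(M)\lesssim\Gamma_m(u)(B(y,Cr_m)).$$

*Proof.* We first show that a finite sum $v=\sum_{l\ge m}\sum_{x\in X_l}a_x\varphi_x$ satisfies
$$\Gamma_m(v)(M)\lesssim\sum_{l\ge m}\sum_{x\in X_l}\mathsf m_l(p_x)|a_x|^2. \tag{5.6}$$
For $\lambda\in\Lambda_j$, (4.8), (4.10) and (5.1) give
$$\mathsf m_j(p_\lambda)^{1/2}|\lambda(v)|\lesssim\sum_{l\ge j}(r_l/r_j)^{(\beta-d-2\sigma)/2}\sum_{x\in X_l,\ \rho(p_x,p_\lambda)\le Cr_l}\mathsf m_l(p_x)^{1/2}|a_x|.$$
The inner sum has boundedly many terms. For each $j\le l$, a given $x\in X_l$ occurs for boundedly many $\lambda\in\Lambda_j$. So the Cauchy–Schwarz inequality bounds $\mathcal E(v)$ as in (5.6). The bound for $r_m^{-\beta}\|v\|_{L^2}^2$ follows from (4.8) and $\sum_{l\ge m}(r_l/r_m)^\beta\lesssim1$.

Now expand $u=u_{(m)}+\sum_{l>m}w_l$ in the fields $\varphi_x$. Assign each index $x$ to a point of $Y_m$ within distance $r_m$ of $p_x$, and let $u^y$ be the sum of the terms assigned to $y$. The support property follows from (4.8), because each $\lambda$ depends only on a germ.

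In (5.6) for $u^y$, the terms of level $m$ are controlled by Lemma 5.1 and (4.9). The other terms are controlled by summing (5.2) in $x$ and $l$. Here we use that the balls $B(p_x,Cr_l)$ have bounded overlap for each $l$, and that $\sum_{l\le j}(r_j/r_l)^\eta\lesssim1$. ∎

**Lemma 5.3.** *The scalar parts of $\mathcal V_c$ are dense in $L^2(M)$. On them, $\mathcal E$ is well defined and closable.*

*Proof.* Let $F$ be Lipschitz with compact support. Take the element of $\mathcal V_l$ that has zero slots and the constant polynomial $F(z)$ at each node $z$. Near any point $y$, its coordinates differ from those of the constant field $F(y)$ by $O(r_l)$. By (4.8), it approximates $F$ uniformly. This proves density.

Let $\lambda\in\Lambda_j$ and $l\ge j$. Apply (4.10) to each term of $u=u_{(l)}+\sum_{i>l}w_i$. By Lemma 5.1 and (5.3),
$$|\lambda(u)|\lesssim(r_j/r_l)^\sigma\,\mathfrak e_l(u;p_\lambda).$$
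Let $(u^i)\subset\mathcal V_c$ be $\mathcal E$-Cauchy, with scalar parts tending to $0$ in $L^2(M)$. The last inequality and (5.1) give
$$\limsup_{i\to\infty}|\lambda(u^i)|\le C_\lambda\,r_l^{(\beta-d)/2-\sigma}\sup_i\mathcal E(u^i)^{1/2}.$$
Letting $l\to\infty$, we see that $\lambda(u^i)\to0$ for every $\lambda$. Fatou's lemma then gives $\mathcal E(u^i)\to0$. The case of a constant sequence shows that $\mathcal E$ depends only on the scalar part. ∎

Let $(\mathcal E,\mathcal H)$ be the closure, complexified, and let $L$ be the associated nonnegative self-adjoint operator. The functionals $\lambda$ extend continuously to $\mathcal H$, so $\Gamma(u)$ is defined there by the same formula. By Lemma 5.1, each $u\in\mathcal H$ is the scalar part of a continuous field. The estimate for $u$ in Lemma 5.1, and all of Lemma 5.2, extend to $\mathcal H$ by continuity.

### 5.2 Proofs of Theorems 1.1 and 1.2

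*Proof of Theorem 1.2.* We prove the estimates for $t\le T$, taking $r_0:=c_\dagger\min\{R,T^{1/\beta}\}$. Here $T=1$, except in the last step. All constants depend on $T$ only through $\min\{1,R/T^{1/\beta}\}$.

*Step 1: the resolvent.* Let $|\arg z|\le3\pi/4$ and $|z|\ge1/T$. Choose $m$ with $r_m^{-\beta}\sim|z|$, and put $r:=r_m$. Let $\Gamma(u,v)$ be the complex bilinear version of $\Gamma$, and put
$$\Gamma_z(u,v):=\Gamma(u,v)+z\,uv\,\mu .$$
We have $|a+za'|\gtrsim a+|z|a'$ for $a,a'\ge0$. By Lemma 5.1 and the Lax–Milgram theorem, for each $y\in M$ there is $g=g_z(\cdot,y)\in\mathcal H$ such that
$$\Gamma_z(g,v)(M)=v(y),\qquad v\in\mathcal H. \tag{5.7}$$
The function $g_z$ is the symmetric kernel of $(L+z)^{-1}$, and $z\mapsto g_z(\cdot,y)\in\mathcal H$ is holomorphic.

For small $\epsilon>0$ and large $H$, put
$$\psi:=\epsilon\min\{\rho(\cdot,y),H\}/r,\qquad I:=\int_Me^{2\psi}\,d\Gamma_m(g).$$
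By Lemma 5.2, the sum $v:=\sum_{y'\in Y_m}e^{2\psi(y')}\,\overline{g^{y'}}$ belongs to $\mathcal H$. Since $\sum_{y'}g^{y'}=g$,
$$\Gamma_z(g,v)(M)=\int_Me^{2\psi}\,d\Gamma_z(g,\bar g)+\sum_{y'}\int_M\big(e^{2\psi(y')}-e^{2\psi}\big)\,d\Gamma_z(g,\overline{g^{y'}}).$$
The first term has modulus at least $cI$. Each integral in the sum is over $B(y',Cr)$, where $\psi$ oscillates by at most $C\epsilon$. By Lemma 5.2 and the Cauchy–Schwarz inequality, the sum is at most $C\epsilon I$.

On the other hand, Lemmas 5.1 and 5.2 give $|v(y)|\lesssim[I/\mathsf m_m(y)]^{1/2}$. Fix $\epsilon$ small. Then (5.7) yields $I\lesssim1/\mathsf m_m(y)$, uniformly in $H$. Let $H\to\infty$ and apply Lemma 5.1 at a point $x$. We obtain
$$N_m(g;B(x,r))+r^{k+\alpha}[g]_{\alpha,B(x,r)}\lesssim\frac{r^\beta e^{-c\rho(x,y)/r}}{\sqrt{V(x,r)V(y,r)}}. \tag{5.8}$$

*Step 2: the heat kernel.* Let $t\le T$, $\tau:=t^{1/\beta}$ and $\zeta\ge1/t$. Let $\mathcal C_\zeta$ consist of the arc $|z|=\zeta$, $|\arg z|\le3\pi/4$, and the two rays $\arg z=\pm3\pi/4$, $|z|\ge\zeta$. The field
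$$p_t(\cdot,y):=\frac1{2\pi i}\int_{\mathcal C_\zeta}e^{tz}g_z(\cdot,y)\,dz \tag{5.9}$$
does not depend on $\zeta$, and its scalar part is the kernel of $e^{-tL}$.

In (5.8) we have $\tau/r\sim(t|z|)^{1/\beta}\ge1$. We pass from the scale $r$ to the scale $\tau$, using (1.1) for the volumes and the size bound for pairs of points more than $r$ apart. This costs a fixed power of $t|z|$. Let $\varrho:=\max\{\rho(x,y)-\tau,0\}$. Integration along $\mathcal C_\zeta$ gives
$$|p_t(\cdot,y)_x|_{x,\tau}+\tau^{k+\alpha}[p_t(\cdot,y)]_{\alpha,B(x,\tau)}\lesssim\frac{\exp(2t\zeta-c_2\varrho\,\zeta^{1/\beta})}{\sqrt{V(x,\tau)V(y,\tau)}}$$
for some $c_2>0$. Choose
$$\zeta:=\max\big\{1/t,\ [c_2\varrho/(4t)]^{\beta/(\beta-1)}\big\}.$$
Then the right-hand side is at most $CW_t(x,y)$.

This proves (UE), and also assertion 2 with $P_{t,x,y}:=p_t(\cdot,y)_x$. By symmetry, it gives (HE) with exponent $\alpha$ in Case I. In Case II, it gives (HE) with exponent $1$, because the gradient of $P_{t,x,y}$ is bounded as well.

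*Step 3: polynomials.* For $P\in\mathcal P$, let $v_i$ be the sum of the terms $\xi_x(P)\varphi_x$, $x\in X_0$, with $p_x\in B(y,i)$. All functionals $\lambda$ vanish on $\mathcal V_0$. So, for large $i$, (5.7) reads
$$z\int_Mg_z(\cdot,y)v_i\,d\mu=P(y).$$
The $v_i$ have uniform polynomial growth and converge pointwise to $P$. By (5.8), $\int g_z(\cdot,y)P\,d\mu=P(y)/z$. Inserting this in (5.9) proves assertion 1, and in particular (SC).

*Step 4: global estimates.* In Case I with $R=\infty$, we have kernels $p^T_t$ that satisfy the estimates for $t\le T$, with constants independent of $T$. They are locally equicontinuous in $(x,y)$ by (HE), and in $t$ by differentiating (5.9). A subsequence therefore converges locally uniformly as $T\to\infty$.

The limit is symmetric and satisfies (UE) and (HE) for all $t>0$. By dominated convergence, it also satisfies (SC) and the semigroup identity. It defines a semigroup of self-adjoint contractions on $L^2(M)$, which is strongly continuous by (UE) and (SC). Its generator gives the required operator. This finishes the proof of Theorem 1.2. ∎

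*Proof of Theorem 1.1.* Statement 1 implies statement 2 by Proposition 2.2. Statement 2 implies statement 3 by Lemma 2.1(i) and Case I of Theorem 1.2 with $\theta=d$. Statement 3 clearly implies statement 1. The same results give the global version. ∎

## 6 Besov and Triebel–Lizorkin spaces

In this section, we identify the spaces associated with $L$. We use the following result from [LYY, Proposition 2.10]. If $\Psi$ is an even Schwartz function and $r\le1$, then, for every $\nu>0$, the kernel of $\Psi(r^{\beta/2}\sqrt L)$ is bounded by
$$C_\nu\,V(x,r)^{-1}[1+\rho(x,y)/r]^{-\nu}. \tag{6.1}$$
In particular, this operator is dominated pointwise by the Hardy–Littlewood maximal operator $\mathcal M$.

Let $\Phi_0$ be smooth and even, equal to $1$ on $[0,1]$, strictly decreasing on $[1,\delta^{-\beta/2}]$, and zero afterwards. Put $\Phi(\lambda):=\Phi_0(\lambda)-\Phi_0(\delta^{-\beta/2}\lambda)$, and let
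$$\Delta_0:=\Phi_0(\sqrt L),\qquad\Delta_j:=\Phi(\delta^{j\beta/2}\sqrt L)\quad(j\ge1).$$
Then $\sum_j\Delta_jf=f$ for every distribution $f$. The norms of $B^s_{p,q}(L)$ and $F^s_{p,q}(L)$ are the $\ell^q(L^p)$ and $L^p(\ell^q)$ norms of $\{\delta^{-js}\Delta_jf\}$. By [LYY, Theorem 5.2], these spaces do not depend on the choice of $(\Phi_0,\Phi)$.

*Proof of Theorem 1.3.* Let $t_j:=\delta^{j\beta}$. If $f$ belongs to one of the spaces associated with $L$, then $\sum_j\Delta_jf$ converges in $L^p$, since $s>0$. In particular, $\|f\|_{L^p}$ is bounded by the norm of $f$.

We can write $\Delta_jf=e^{-t_jL}\Theta_j\Delta_jf$, where $\Theta_j$ satisfies (6.1) with $r=\delta^j$. For $i\ge j$, assertion 2 of Theorem 1.2 and Minkowski's inequality give
$$\operatorname{osc}_i(\Delta_jf)\lesssim\delta^{(i-j)(k+\alpha)}\mathcal M\mathcal M(\Delta_jf).$$
For $i<j$, we simply have $\operatorname{osc}_i(\Delta_jf)\le\mathcal M(\Delta_jf)$. Hence
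$$\operatorname{osc}_if\lesssim\sum_{j\ge0}\min\{1,\delta^{(i-j)(k+\alpha)}\}\,\mathcal M\mathcal M(\Delta_jf). \tag{6.2}$$

Conversely, let $f\in L^p$. For $j\ge1$, we can write $\Delta_j=\Psi_j(I-e^{-t_jL})$, where $\Psi_j$ satisfies (6.1) with $r=\delta^j$. By assertion 1 of Theorem 1.2, $\Delta_j$ annihilates $\mathcal P$.

Fix $x$, and let $P_i$ attain the infimum in $\operatorname{osc}_if(x)$. By (2.2),
$$|P_i-P_{i-1}|_{x,\delta^i}\lesssim\operatorname{osc}_if(x)+\operatorname{osc}_{i-1}f(x),\qquad|P_0|_{x,1}\lesssim\mathcal Mf(x).$$
For $0\le i\le j$, the mean of $|f-P_j|$ over $B(x,\delta^i)$ is therefore at most $C\delta^{-(j-i)k}\sum_{i'=i}^j\operatorname{osc}_{i'}f(x)$. For $i<0$, the same bound holds with the sum starting at $i'=0$ and $\mathcal Mf(x)$ added to it. Apply (6.1) to $\Delta_j(f-P_j)(x)$ on the annuli between these balls. For every $\nu>0$, we get
$$|\Delta_jf|\lesssim\sum_{i=0}^j\delta^{(j-i)\nu}\operatorname{osc}_if+\delta^{j\nu}\mathcal Mf. \tag{6.3}$$
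This also holds for $j=0$.

Take $\nu>s$, and multiply (6.2) by $\delta^{-is}$ and (6.3) by $\delta^{-js}$. Since $0<s<k+\alpha$, the resulting coefficients decay geometrically in $|i-j|$. The Besov case follows from the boundedness of $\mathcal M$ on $L^p$. The Triebel–Lizorkin case follows from its boundedness on $L^p(\ell^q)$ [GLY]. This finishes the proof of Theorem 1.3. ∎

## 7 Further remarks

We first show that the bound $\beta>d+1$ for quasiconvex spaces cannot be lowered. The argument is that of [GHL], which does not need positivity at this point.

**Proposition 7.1.** *Let $M$ be a compact geodesic tree with more than one point, and suppose that $V(x,r)\sim r^d$ for $r\le\operatorname{diam}M$. Then every $(\beta,\alpha_0)$-admissible operator on $M$ has $\beta\ge d+1$.*

An example is the Vicsek set with its length metric, for which $d=\log5/\log3$.

*Proof.* Let $J$ be a geodesic segment and $\pi:M\to J$ the nearest point projection. Let $u:=F\circ\pi$, where $F$ is Lipschitz on $J$. If $u(x)\ne u(y)$, then $\operatorname{dist}(x,J)\le\rho(x,y)$. The $r$-neighborhood of $J$ has measure at most $Cr^{d-1}$. Hence
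$$\iint_{\rho(x,y)\le r}|u(x)-u(y)|^2\,d\mu\,d\mu\lesssim r^{2d+1}.$$
By symmetry, (SC) and (UE),
$$\langle u-e^{-tL}u,u\rangle=\frac12\iint p_t(x,y)|u(x)-u(y)|^2\,d\mu\,d\mu\lesssim t^{(d+1)/\beta}.$$
If $\beta<d+1$, the spectral theorem gives $u\in\ker L$. These functions form an infinite-dimensional space. This contradicts the compactness of $e^{-L}$, which follows from (UE). ∎

**Remark 7.2.** Suppose that $M$ satisfies the reverse doubling and non-collapsing conditions. By Theorem 1.1, the operator hypothesis of [LYY] can then be met exactly when $M$ is locally of bounded turning. On all such spaces one obtains the Besov-type and Triebel–Lizorkin-type spaces of that paper for all $s,\tau,p,q$, with their maximal function, semigroup and frame characterizations.

**Remark 7.3.** The operators constructed here depend on choices, and we do not claim that the spaces with $s\ge k+\alpha$ are independent of them. Two questions remain open. We do not know whether the exponent $\alpha_0=1$ can always be attained in Case I. We also do not determine the least admissible order on an individual space, which can be smaller than $d+1$.

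## 8 Appendix

This section contains the proof of Lemma 3.2. Steps 2 and 3 adapt the straightening method of [T, Ma] to a scale that shrinks near the endpoints. Write $D:=\operatorname{dist}(\cdot,G)$. By Lemma 2.1(ii), we may assume that points at distance $r<R$ are joined by paths of diameter at most $C_0r$.

*Step 1: a path that keeps away from $G$.* Let $z\notin G$ with $D(z)<R$. Follow such a path from $z$ toward a nearest point of $G$, and stop when $D$ first equals $D(z)/2$. Repeat from the new point. This produces a path $\omega_z$ from $z$ to a point $a(z)\in G$, of diameter at most $2C_0D(z)$. For every $w\in\omega_z$, the part of $\omega_z$ after $w$ has diameter at most $4C_0D(w)$. For $z\in G$, put $a(z):=z$.

Join $x$ to $y$ by a path of diameter at most $C_0\rho(x,y)$. The equivalence class of $a(z)$ is not constant along it. By connectedness, the path contains arbitrarily close points $z,z'$ for which $a:=a(z)$ and $b:=a(z')$ are inequivalent. Since $\rho(a,b)$ is bounded below, so are $D(z)$ and $D(z')$ when $z$ and $z'$ are close enough. We may thus join $z$ to $z'$ by a path of diameter at most $D(z)/10$. Together with $\omega_z$ and $\omega_{z'}$, it forms a path $\omega$ from $a$ to $b$ in $B(x,C\rho(x,y))$.

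If $\rho(a,b)<\rho(x,y)/2$, repeat the construction with $a,b$ in place of $x,y$. This can happen only finitely often, and the total displacement is at most $C\rho(x,y)$. We may therefore assume that $\operatorname{diam}\omega\lesssim\rho(a,b)$.

Let $\phi(w):=\min\{\rho(w,a),\rho(w,b)\}$. For points $w,w'$ along $\omega$, we have
$$\phi(w)\lesssim D(w),\qquad\operatorname{diam}\omega[w,w']\lesssim\rho(w,w')+\phi(w)+\phi(w'). \tag{8.1}$$
The first inequality is immediate, and so is the second when $w$ and $w'$ lie on the same half of $\omega$. For points on different halves, the right-hand side dominates $\rho(a,b)$.

*Step 2: straightening at one scale.* On $M\setminus\{a,b\}$, we use the complete metric
$$\varrho(w,w'):=\log\Big(1+\frac{\rho(w,w')}{\min\{\phi(w),\phi(w')\}}\Big).$$
It is comparable to $\rho(w,w')/\phi(w)$ when $\varrho\le1$. At small scales near $\omega$, it is therefore doubling and satisfies $(\mathrm C_\theta)$, with uniform constants. In this step, all distances refer to $\varrho$.

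An *$\epsilon$-string* is a sequence $(x_i)_{i\in\mathbb Z}$ with steps at most $\epsilon$ that tends to $a$ as $i\to-\infty$ and to $b$ as $i\to\infty$.

We shall *prune* sequences as follows. Suppose that consecutive terms are linked by some symmetric relation, and that each position is straddled by finitely many linked pairs. Go through the linked pairs one at a time. If both members are still present, delete the terms between them. Near each position the sequence changes only finitely often. In the limit, consecutive terms are linked and no other two terms are.

**Claim.** *There are $C,c$ with the following property. Let $\lambda\in(0,1)$, and let $\epsilon$ be small. From each $\epsilon$-string near $\omega$ one can obtain a $\lambda\epsilon$-string, cut into consecutive segments $S_i$ that share their endpoints, such that:*

- (a) *each $S_i$ has at most $C\lambda^{-\theta}$ terms;*
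- (b) *each $S_i$ lies within $C\epsilon$ of a term of the old string, called its anchor, and the anchors occur in strictly increasing order;*
- (c) *$\varrho(S_i,S_{i'})\ge c\epsilon$ when $|i-i'|\ge2$.*

To prove the claim, first prune the string, linking terms at distance at most $\epsilon$. By doubling, a ball of radius $C\epsilon$ then contains boundedly many terms.

Enumerate $\mathbb Z$, and define finite $\lambda\epsilon$-connected sets $E_i$ in that order. Start $E_i$ with a $\lambda\epsilon$-chain from $x_i$ to $x_{i+1}$ given by $(\mathrm C_\theta)$. As long as some previously defined set is disjoint from $E_i$ but at distance less than $c\epsilon$ from it, add to $E_i$ such a chain joining the two. Only boundedly many additions are needed, and each extends $E_i$ by at most $Cc\epsilon$. For small $c$, their total effect is at most $\epsilon$. Thus $E_i$ lies within $C\epsilon$ of $x_i$ and has at most $C\lambda^{-\theta}$ points. Any two of these sets either intersect or are at least $c\epsilon$ apart.

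Prune the sequence $(E_i)$, linking sets that intersect. In each remaining set, take a $\lambda\epsilon$-chain without repetitions from a point shared with its predecessor to a point shared with its successor. These chains are the segments $S_i$. This proves the claim.

*Step 3: passage to the limit.* Fix small $\lambda$ and $\epsilon_0$, with $C\lambda^{-\theta}\le\lambda^{-\theta'}$ and $8C\lambda\le c$, and put $\epsilon_j:=\lambda^j\epsilon_0$. Start with an $\epsilon_0$-string taken in order along $\omega$, and apply the claim with $\epsilon=\epsilon_0,\epsilon_1,\dots$. The segments produced with $\epsilon=\epsilon_j$ are said to have *order $j$*.

The *parent* of a segment of order $j+1$ is the segment of order $j$ containing its anchor; a shared endpoint is assigned to the later segment. The parent map is nondecreasing. By (b) and (c), consecutive segments have equal or consecutive parents. Hence every segment has at least one child and, by (a), at most $\lambda^{-\theta'}$ children.

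Assign consecutive subintervals of $(0,1)$ to the segments of order $0$, and divide each interval among the children of its segment. By (b), nested intervals determine a limit point. We obtain a continuous path $\gamma$ such that $\gamma(t)$ lies within $2C\epsilon_{j+1}\le c\epsilon_j/4$ of the corresponding segment of order $j$. It extends continuously by $\gamma(0)=a$ and $\gamma(1)=b$. Through the anchors of order $0$, it follows $\omega$ monotonically within $\varrho$-distance $C\epsilon_0$. For small $\epsilon_0$, the first inequality in (8.1) gives (E2).

If $\varrho(\gamma(s),\gamma(t))<c\epsilon_j/2$, then (c) shows that $s$ and $t$ lie in equal or adjacent intervals of order $j$. So $\gamma([s,t])$ has $\varrho$-diameter at most $C\epsilon_j$. This proves
$$\operatorname{diam}\gamma([s,t])\lesssim\rho(\gamma(s),\gamma(t)) \tag{8.2}$$
when $\varrho(\gamma(s),\gamma(t))<c\epsilon_0/2$. In the opposite case, $\phi(\gamma(s))+\phi(\gamma(t))\lesssim\rho(\gamma(s),\gamma(t))$, and (8.2) follows from the second inequality in (8.1). By (8.2), the fibers of $\gamma$ are intervals. Its image is therefore an arc, and this arc satisfies (E1).

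By (c) and doubling, a $\varrho$-ball of radius $\epsilon_j$ meets the images of boundedly many intervals of order $j$. Each of these has at most $\lambda^{-i\theta'}$ descendants of order $j+i$. This proves (E3) for balls $B(z,r)$ with $r\le c\phi(z)$.

Any other ball lies in $B(a,Cr)\cup B(b,Cr)$. For each $i$ with $2^{-i}r\ge\varepsilon$, cover the shell $\phi\sim2^{-i}r$ by boundedly many balls of the preceding kind. Sum the resulting bounds $C(2^{-i}r/\varepsilon)^{\theta'}$, and cover the remainder by boundedly many balls of radius $\varepsilon$. This proves (E3). Taking $C_1$ large finishes the proof of Lemma 3.2. ∎

## References

[As] P. Assouad, Plongements lipschitziens dans $\mathbb R^n$, Bull. Soc. Math. France 111 (1983), 429–448.

[AH] P. Auscher and T. Hytönen, Orthonormal bases of regular wavelets in spaces of homogeneous type, Appl. Comput. Harmon. Anal. 34 (2013), 266–296.

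[B] M. T. Barlow, Which values of the volume growth and escape time exponent are possible for a graph?, Rev. Mat. Iberoam. 20 (2004), 1–31.

[CQ1] S. Cao and H. Qiu, A Sierpinski carpet like fractal without standard self-similar energy, arXiv:2109.12760.

[CQ2] S. Cao and H. Qiu, Equivalence of Besov spaces on p.c.f. self-similar sets, arXiv:2003.03706.

[CKP] T. Coulhon, G. Kerkyacharian and P. Petrushev, Heat kernel generated frames in the setting of Dirichlet spaces, J. Fourier Anal. Appl. 18 (2012), 995–1066.

[D] E. B. Davies, Uniformly elliptic operators with measurable coefficients, J. Funct. Anal. 132 (1995), 141–169.

[GKZ] A. Gogatishvili, P. Koskela and Y. Zhou, Characterizations of Besov and Triebel–Lizorkin spaces on metric measure spaces, Forum Math. 25 (2013), 787–819.

[GLY] L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, Math. Scand. 104 (2009), 296–310.

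[GHL] A. Grigor'yan, J. Hu and K.-S. Lau, Heat kernels on metric measure spaces and an application to semilinear elliptic equations, Trans. Amer. Math. Soc. 355 (2003), 2065–2095.

[Gu] M. Gubinelli, Controlling rough paths, J. Funct. Anal. 216 (2004), 86–140.

[HMY] Y. Han, D. Müller and D. Yang, A theory of Besov and Triebel–Lizorkin spaces on metric measure spaces modeled on Carnot–Carathéodory spaces, Abstr. Appl. Anal. 2008, Art. ID 893409.

[IV] L. Ihnatsyeva and A. V. Vähäkangas, Characterization of traces of smooth functions on Ahlfors regular sets, J. Funct. Anal. 265 (2013), 1870–1915.

[JW] A. Jonsson and H. Wallin, Function Spaces on Subsets of $\mathbb R^n$, Math. Rep. 2, Harwood, 1984.

[KP] G. Kerkyacharian and P. Petrushev, Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces, Trans. Amer. Math. Soc. 367 (2015), 121–189.

[LYY] L. Liu, D. Yang and W. Yuan, Besov-type and Triebel–Lizorkin-type spaces associated with heat kernels, arXiv:1309.1366.

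[Ma] J. M. Mackay, Existence of quasi-arcs, Proc. Amer. Math. Soc. 136 (2008), 3975–3981.

[MY] D. Müller and D. Yang, A difference characterization of Besov and Triebel–Lizorkin spaces on RD-spaces, Forum Math. 21 (2009), 259–298.

[Mu1] M. Murugan, On the length of chains in a metric space, arXiv:1909.09988.

[Mu2] M. Murugan, Diffusions and random walks with prescribed sub-Gaussian heat kernel estimates, arXiv:2410.15611.

[T] P. Tukia, Spaces and arcs of bounded turning, Michigan Math. J. 43 (1996), 559–584.

[W] H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934), 63–89.
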